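\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{coro}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Astheno-K\"ahler metrics]{Astheno-K\"ahler metrics and the
inequality between Bott-Chern and Aeppli numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

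\begin{abstract}
We extend the inequality of Chiose and R\u asdeaconu to a formula for all
harmonic bundles, under a weaker hypothesis on the metric. We show that its
lower bound is attained by non-K\"ahler astheno-K\"ahler manifolds in every
dimension at least four. These come from a general existence theorem, which
also implies that blow-ups of compact astheno-K\"ahler manifolds are
astheno-K\"ahler.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n\geq2$. We
identify a Hermitian metric on $M$ with its fundamental form $\omega$. If
$M$ is K\"ahler, the $\ddbar$-lemma identifies its Bott-Chern and Aeppli
cohomologies. In general they differ, and the first measure of the
difference is the non-negative integer
$$
\eps(M)=h^{0,1}_A(M)-h^{0,1}_{BC}(M).
$$

Following Jost and Yau \cite{jy}, one calls $\omega$ \emph{astheno-K\"ahler}
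when $\ddbar\omega^{n-2}=0$. Chiose and R\u asdeaconu \cite{cr} proved that
such a metric forces
\begin{equation}\label{ineq}
h^{0,1}_{BC}(M)\leq h^{0,1}_A(M)\leq h^{0,1}_{BC}(M)+1.
\end{equation}
A surface attains the lower bound exactly when it is K\"ahler. Their paper
ends by pointing out that they know of no non-K\"ahler astheno-K\"ahler
manifold attaining it, in any dimension.

In this article we strengthen (\ref{ineq}), and we settle this question about
its equality case for $n\geq4$. The first result, proved in Section
\ref{obstruction}, concerns cohomology with coefficients in a harmonic bundle
$V$, for instance a unitary local system or a polarized variation of Hodge
structure. We write $h^0(M,V)$ for the dimension of the space of flat
sections. The other groups are defined in Section \ref{cohomology}.

\begin{main}\label{formula}
Suppose that $M$ has a Hermitian metric with $i\ddbar\omega^{n-2}\leq0$. Then
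$\eps(M)\in\{0,1\}$, and every harmonic bundle $V$ on $M$ satisfies
\begin{equation}\label{eq-formula}
h^1_A(M,V)=h^1_{BC}(M,V)+2\,\eps(M)\,h^0(M,V).
\end{equation}
\end{main}

The proof builds on the argument of \cite{cr}. In Section \ref{applications}
we show that both the hypothesis and the conclusion are strictly improved.
The hypothesis holds on all Vaisman manifolds, which are never
astheno-K\"ahler if $n\geq3$. The conclusion excludes some manifolds which
satisfy the $\ddbar$-lemma, and about which (\ref{ineq}) says nothing.

Our principal result concerns the lower bound, and is proved in Section
\ref{saturating}.

\begin{main}\label{moishezon}
Every projective manifold of dimension $n\geq4$ has a smooth modification $M$
which is astheno-K\"ahler and admits no K\"ahler metric. The manifold $M$
satisfies the $\ddbar$-lemma, and so $h^{0,1}_A(M)=h^{0,1}_{BC}(M)$.
\end{main}

\begin{coro}\label{pairs}
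Let $n\geq4$, and let $a,b\geq0$ be integers. There is a compact
non-K\"ahler astheno-K\"ahler $n$-fold with $h^{0,1}_{BC}=a$ and
$h^{0,1}_A=b$ if and only if $b\in\{a,a+1\}$.
\end{coro}

The bound on the dimension in Theorem \ref{moishezon} is optimal. Indeed,
Chiose \cite{chiose} showed that a manifold of Fujiki class $\mathcal C$ with
a metric satisfying $\ddbar\omega=0$ is K\"ahler. We do not decide whether
some non-K\"ahler astheno-K\"ahler threefold, necessarily outside this class,
has $\eps=0$.

The difficulty in constructing astheno-K\"ahler metrics for $n\geq4$ is that
the equation is nonlinear. For balanced metrics the nonlinearity disappears,
because every positive $(n-1,n-1)$-form is a power of a metric \cite{mi}. The
powers $\omega^{n-2}$, however, form at each point a set of dimension $n^2$
in a space of dimension $\binom n2^2$. Most constructions therefore use
nilmanifolds, homogeneous spaces or torus bundles \cite{ft2,fgv,st,lu}. In
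Section \ref{existence} we show that, modulo the images of $\partial$ and
$\bar\partial$, the powers nevertheless behave like an open set.

\begin{main}\label{roots}
For every $n\geq4$ there is $\delta>0$, depending only on $n$, with the
following property. Let $(M,\omega)$ be a compact Hermitian $n$-fold, and let
$\Omega$ be a smooth real $(n-2,n-2)$-form with
$|\Omega-\omega^{n-2}|_\omega\leq\delta$ at every point. Then there are a
smooth Hermitian metric $\tilde\omega$ and a smooth $(n-3,n-2)$-form $v$ such
that
$$
\tilde\omega^{n-2}=\Omega+\partial v+\bar\partial\bar v .
$$
In particular, if $\ddbar\Omega=0$, then $\tilde\omega$ is astheno-K\"ahler.
\end{main}

No bound on derivatives is required, and $\delta$ does not depend on
$(M,\omega)$. We can therefore apply the theorem to degenerating families of
metrics. This gives Theorem \ref{moishezon}, and also the following result of
Section \ref{applications}.

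\begin{main}\label{blowup}
The blow-up of a compact astheno-K\"ahler manifold along a closed complex
submanifold is astheno-K\"ahler.
\end{main}

Fino and Tomassini proved this for $n=3$ \cite{ft1}, and in higher dimension
under the additional assumption $\ddbar\omega=\ddbar\omega^2=0$ \cite{ft2}.
By contrast, Sferruzza and Tomassini \cite{st} showed that the existence of a
metric with $\ddbar\omega^{n-2}=\ddbar\omega^{n-3}=0$ can be lost in a
blow-up.

\section{Existence of astheno-K\"ahler metrics}\label{existence}

We prove Theorem \ref{roots} in two stages. First we add rapid oscillations
to $\omega$ and obtain an approximate solution. This is convex integration in
the sense of Nash and Gromov \cite{nash,gromov}; the decomposition into
elementary forms and the coverings used below are modelled on Nash's. Then we
remove the error by an elliptic fixed point argument, in the spirit of
G\"unther's treatment of isometric embeddings \cite{gunther}.

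In this section $n\geq4$, $m=n-2$, and $(M,\omega)$ is any compact Hermitian
$n$-fold. Norms on $M$ are taken with respect to $\omega$. A constant is
\emph{universal} if it depends only on $n$. We denote by $\omega_0$ the
standard metric of $\CC^n$, and by $\Lambda^{r,r}_\RR$ the space of real
$(r,r)$-covectors. For real $(r,r)$-forms on a complex manifold we write
$$
\Phi\equiv\Psi
$$
if $\Phi-\Psi=\partial v+\bar\partial\bar v$ for a smooth $(r-1,r)$-form $v$.
Equivalently, $\Phi-\Psi$ is the $(r,r)$-component of an exact real form.

\subsection{Approximate solutions}

For $(1,0)$-forms $\xi,\beta$, put
$\gamma(\xi,\beta)=i\xi\wedge\bar\beta+i\beta\wedge\bar\xi$. This is a real
$(1,1)$-form, and
\begin{equation}\label{gamma}
\gamma(\xi,\beta)^2=-2\,(i\xi\wedge\bar\xi)\wedge(i\beta\wedge\bar\beta),
\qquad \gamma(\xi,\beta)^3=0 .
\end{equation}

\begin{lemma}\label{decomposition}
There are $(1,0)$-covectors $\xi_l,\beta_l$ and linear forms $\ell_l$ on
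$\Lambda^{2,2}_\RR$, $1\leq l\leq N_0$, and a number $\kappa>0$, such that
$$
P=-\frac14\sum_l\ell_l(P)\,\gamma(\xi_l,\beta_l)^2
\quad\text{for all }P\in\Lambda^{2,2}_\RR,
$$
and all $\ell_l(P)$ are positive when $|P-\omega_0^2|_{\omega_0}\leq3\kappa$.
\end{lemma}

\begin{proof}
Call the non-zero forms $-\frac14\gamma(\xi,\beta)^2$ elementary. By
(\ref{gamma}) they span $\Lambda^{2,2}_\RR$. Given one of them, expand
$\omega_0^2$ in a unitary coframe whose first two elements span the same
plane as $\xi,\beta$. This writes $\omega_0^2$ as a positive combination of
elementary forms, the given one among them. Averaging over a basis, we get
$\omega_0^2=\sum_{l=1}^{N_0}a_le_l$, where all $a_l>0$ and the elementary
forms $e_l$ span $\Lambda^{2,2}_\RR$. Take for $(\ell_l)$ a linear right
inverse of $(x_l)\mapsto\sum x_le_l$ which sends $\omega_0^2$ to $(a_l)$, and
choose $\kappa$ by continuity.
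\end{proof}

We fix these data, and the universal numbers
$$
N=(2n+1)N_0,\qquad p=4n(N+1).
$$

For $0<\tau<1/2$, a \emph{$\tau$-cover} of $M$ is a finite cover by
holomorphic coordinate domains $U_a$ on which
$(1-\tau)\omega_0\leq\omega\leq(1+\tau)\omega_0$, divided into $2n+1$ families
of pairwise disjoint sets. To obtain one, take a sufficiently fine
triangulation. Use the open stars of the vertices of its barycentric
subdivision, and group them by the dimension of the simplex of which the
vertex is the barycenter. A $\tau$-cover will always be equipped with real
functions $\chi_a\in C_c^\infty(U_a)$ such that $\sum\chi_a^2=1$.

Exponentials are taken in the commutative algebra of forms of even degree,
and $[\,\cdot\,]_m$ denotes the $(m,m)$-component. For a real $(2,2)$-form
$P$, set
\begin{equation}\label{F}
F_\omega(P)=m!\,[e^{\omega-P}]_m
=\omega^m-m(m-1)\,\omega^{m-2}\wedge P+O(|P|^2).
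\end{equation}

\begin{lemma}\label{oscillation}
There is a universal constant $C_1$ with the following property. Let $s>0$,
and let $P$ be a smooth real $(2,2)$-form with
$|P-s^2\omega^2|\leq\kappa s^2$. For every $\lambda\geq1$ there are smooth
real forms $\omega_\lambda$ and $\cE_\lambda$, of types $(1,1)$ and $(m,m)$,
such that
\begin{gather*}
\omega_\lambda^m\equiv F_\omega(P)+\cE_\lambda,\qquad
|\omega_\lambda-\omega|\leq C_1s,\\
\|\cE_\lambda\|_{C^0}\leq C\lambda^{-1},\qquad
\|\omega_\lambda\|_{C^1}+\|\cE_\lambda\|_{C^1}\leq C\lambda^N,
\end{gather*}
with $C$ independent of $\lambda$. If $P$ depends continuously, in the
$C^\infty$ topology, on a parameter in a compact set, then so do
$\omega_\lambda$ and $\cE_\lambda$, and $C$ is uniform in the parameter.
\end{lemma}

\begin{proof}
Take a $\tau$-cover with $\tau$ so small that
$|s^{-2}P-\omega_0^2|_{\omega_0}\leq3\kappa$ in every chart. In each chart,
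$\xi_l$ is $\partial$ of a real linear function. Let $j\in\{1,\dots,N\}$
enumerate the pairs formed by an index $l$ and one of the $2n+1$ families.
Summing over the charts of that family, put
$$
b_j=\sum_a\chi_a\,\ell_l(P)^{1/2}\beta_l .
$$
Choose a smooth real function $\phi_j$ on $M$, independent of $P$, such that
$\partial\phi_j=\xi_l$ near the support of each of these $\chi_a$. Since the
charts of a family are disjoint, the forms
$\gamma_j=\gamma(\partial\phi_j,b_j)$ satisfy
$$
P=-\frac14\sum_{j=1}^N\gamma_j^2,\qquad \sum_{j=1}^N|\gamma_j|\leq C_1s,
$$
with $C_1$ universal. For $0\leq j\leq N$ define
$$
\eta_j=\omega+\sum_{q\leq j}\cos(\lambda^q\phi_q)\,\gamma_q,\qquad
P_j=-\frac14\sum_{q>j}\gamma_q^2,
$$
and let $\omega_\lambda=\eta_N$. The bounds on $\omega_\lambda$ are clear.

Since $\gamma_j^3=0$, we have
$$
e^{\eta_j-P_j}-e^{\eta_{j-1}-P_{j-1}}
=e^{\eta_{j-1}-P_j}\wedge\Big(\cos(\lambda^j\phi_j)\,\gamma_j
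+\tfrac14\cos(2\lambda^j\phi_j)\,\gamma_j^2\Big).
$$
Apply $m!\,[\,\cdot\,]_m$ and sum over $j$. Each term on the right is
divisible by $\gamma_j$, so
$$
\omega_\lambda^m-F_\omega(P)=\sum_{j=1}^N\sum_{q=1}^2
2\operatorname{Re}\big(\cos(q\lambda^j\phi_j)\,\partial\phi_j\wedge v_{jq}\big).
$$
Here the $(m-1,m)$-form $v_{jq}$ is a polynomial in $\eta_{j-1}$ with smooth
coefficients independent of $\lambda$. Hence
$\|v_{jq}\|_{C^r}\leq C\lambda^{r(j-1)}$ for $r\leq2$. Now use
$$
\cos(\mu\phi)\,\partial\phi\wedge v
=\partial\big(\mu^{-1}\sin(\mu\phi)\,v\big)-\mu^{-1}\sin(\mu\phi)\,\partial v .
$$
It gives $\omega_\lambda^m\equiv F_\omega(P)+\cE_\lambda$, where
$$
\cE_\lambda=-\sum_{j,q}\frac{\sin(q\lambda^j\phi_j)}{q\lambda^j}\;
2\operatorname{Re}(\partial v_{jq}).
$$
The term of index $j$ is $O(\lambda^{-1})$ in $C^0$ and $O(\lambda^{j-1})$ in
$C^1$. The assertion about parameters follows from the formulas.
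\end{proof}

\subsection{The linearized equation}

We use the standard fact that a classical pseudodifferential operator of
order $d$ on $M$ is bounded from $W^{r+d,p}$ to $W^{r,p}$, as well as
Mikhlin's multiplier theorem; see \cite[Chapter XI]{taylor}. All operators
below take real forms to real forms.

\begin{lemma}\label{linear}
There is a universal constant $C_2$ with the following property. On the
$(m,m)$-forms of $M$ there are pseudodifferential operators $R$ and $S$ of
order $0$, and an operator $K$ of finite rank with smooth kernel, such that
$Rf$ has type $(1,1)$,
$$
m\,\omega^{m-1}\wedge Rf\equiv f-Sf-Kf
$$
for every smooth real $f$, and
$\|R\|_{L^p\to L^p}\leq C_2$, $\|S\|_{L^p\to L^p}\leq\frac18$.
\end{lemma}

\begin{proof}
For a real unit covector $\zeta$ on $\CC^n$, consider
$$
\sigma_\zeta:\Lambda^{1,1}_\RR\oplus\Lambda^{2m-1}_\RR\to\Lambda^{m,m}_\RR,
\qquad(\gamma,w)\mapsto m\,\omega_0^{m-1}\wedge\gamma+[\zeta\wedge w]_m .
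$$
This map is onto. Indeed, put $\xi=\zeta^{1,0}$. The hyperplane $\ker\xi$ has
dimension $m+1$, so on it $\omega_0^{m-1}$ maps $(1,1)$-covectors bijectively
to $(m,m)$-covectors, by the Lefschetz isomorphism. A real $(m,m)$-covector
whose restriction to $\ker\xi$ vanishes has the form
$\xi\wedge v+\bar\xi\wedge\bar v=[\zeta\wedge(v+\bar v)]_m$.

Write the right inverse $\sigma_\zeta^*(\sigma_\zeta\sigma_\zeta^*)^{-1}$ as
$(r(\zeta),t(\zeta))$. Then $r$ is even and $t$ is odd. Extend them
homogeneously, with degrees $0$ and $-1$. Fix a smooth radial function $\psi$,
equal to $0$ near the origin and to $1$ for $|\zeta|\geq1$. The Fourier
multipliers $R_0$, $T_0$, $G_0$ with symbols $\psi r$, $-i\psi t$, $1-\psi$
are real, and
$$
m\,\omega_0^{m-1}\wedge R_0f+[dT_0f]_m=f-G_0f .
$$
By Mikhlin's theorem, $R_0$ is bounded on $L^p(\CC^n)$, and its norm is
universal.

Take a $\tau$-cover and put $Rf=\sum_a\chi_aR_0(\chi_af)$, each term being
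computed in its chart. Then $m\,\omega^{m-1}\wedge Rf\equiv f-S_1f-S_2f$, with
\begin{align*}
S_1f&=m\sum_a(\omega_0^{m-1}-\omega^{m-1})\wedge\chi_aR_0(\chi_af),\\
S_2f&=\sum_a\big(\chi_aG_0(\chi_af)-[d\chi_a\wedge T_0(\chi_af)]_m\big).
\end{align*}
Each point lies in at most $2n+1$ charts, and $\sum|\chi_a|^p\leq1$. Hence
$$
\|Rf\|_p^p\leq(2n+1)^{p-1}\sum_a\|\chi_aR_0(\chi_af)\|_p^p\leq C_2^p\|f\|_p^p,
$$
with $C_2$ universal, and in particular independent of the cover. In the same
way, the norm of $S_1$ is at most a universal multiple of $\tau$. We choose
$\tau$ so that it is at most $1/16$. The operator $S_2$ has order $-1$, so it
is compact on $L^p$. It can therefore be approximated within $1/16$ by an
operator $K$ of finite rank. As smooth forms are dense in $L^p$ and in its
dual, $K$ can be taken with smooth kernel. Put $S=S_1+S_2-K$.
\end{proof}

Fix finitely many real vector fields spanning $TM$ at each point, and let
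$\nabla_j$ be the Chern covariant derivatives along them. Write $\nabla_I$ for
their compositions, and $\|f\|_{r,p}=\sum_{|I|\leq r}\|\nabla_If\|_p$. The
principal symbol of $\nabla_I$ is scalar. Thus, if $A$ has order $0$, then
$\nabla_IA-A\nabla_I$ has order $|I|-1$, and
\begin{equation}\label{commutator}
\|\nabla_IAf\|_p\leq\|A\|_{L^p\to L^p}\|\nabla_If\|_p+C_{A,I}\|f\|_{|I|-1,p}.
\end{equation}

\subsection{Exact solutions}

\begin{proof}[Proof of Theorem \ref{roots}]
\emph{Step 1: the choice of $\delta$.} By (\ref{F}), the differential of
$F_{\omega_0}$ at $0$ is a non-zero multiple of the Lefschetz isomorphism
$\omega_0^{n-4}:\Lambda^{2,2}_\RR\to\Lambda^{n-2,n-2}_\RR$. So $F_{\omega_0}$
is a $U(n)$-equivariant diffeomorphism from a ball centered at $0$ onto an
open set. Fix a universal $s>0$ so small that:
\begin{itemize}
\item[i)] $s^2\omega_0^2$ lies in this ball, and
$F_{\omega_0}(s^2\omega_0^2)=c\,\omega_0^m$ with $c>0$;
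\item[ii)] if $\eta\in\Lambda^{1,1}_\RR$ and $|\eta-\omega_0|\leq2C_1s$, then
$\eta>0$, and multiplication by $m(\eta^{m-1}-\omega_0^{m-1})$ has norm at
most $1/(8C_2)$ on $\Lambda^{1,1}_\RR$.
\end{itemize}
Choose $\delta>0$ such that the inverse of $F_{\omega_0}$ is defined on the
closed ball of radius $2c\delta$ about $c\,\omega_0^m$, and maps it into
$\{|P-s^2\omega_0^2|\leq\kappa s^2\}$. This number is universal.

Now let $(M,\omega,\Omega)$ be as in the theorem, and take $R,S,K$ from Lemma
\ref{linear}. The set
$$
B=\{k\in\operatorname{im}K\,:\,\sup|k|\leq c\delta\}
$$
is a compact convex subset of a finite-dimensional space of smooth real forms.
Let $k\in B$. Inverting $F_\omega$ in unitary frames, we get a smooth form
$P_k$ with
$$
F_\omega(P_k)=c\,\Omega+k,\qquad |P_k-s^2\omega^2|\leq\kappa s^2 .
$$
Apply Lemma \ref{oscillation} to $P_k$. The resulting forms $\omega_\lambda$
and $\cE_\lambda$ depend continuously on $k$. In Steps 2 and 3, the constants
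$C$ are independent of $\lambda$ and $k$.

\smallskip

\emph{Step 2: a contraction.} For real $(m,m)$-forms $f$ of class $W^{1,p}$,
define
\begin{equation}\label{T}
\cT_kf=Sf-\cE_\lambda
-\big((\omega_\lambda+Rf)^m-\omega_\lambda^m-m\,\omega^{m-1}\wedge Rf\big).
\end{equation}
On forms of any degree we use the norm
$$
\|f\|_{(\lambda)}=\lambda^{1/2}\Big(\|f\|_p+\lambda^{-N-1}\sum_j\|\nabla_jf\|_p\Big).
$$
It has the following three properties.
\begin{itemize}
\item[a)] Since $2n(N+1)/p=1/2$, the Gagliardo-Nirenberg inequality
$\|f\|_{C^0}\leq C\|f\|_p^{1-2n/p}\|f\|_{1,p}^{2n/p}$ gives
$\|f\|_{C^0}\leq C\|f\|_{(\lambda)}$. Consequently
$\|f\wedge g\|_{(\lambda)}\leq C\|f\|_{(\lambda)}\|g\|_{(\lambda)}$.
\item[b)] By (\ref{commutator}), the operators $R$ and $S$ have norms at most
$C_2+C/\lambda$ and $1/8+C/\lambda$.
\item[c)] A bundle map whose $C^1$ norm is $O(\lambda^N)$ has norm at most
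the supremum of its pointwise operator norm, plus $C/\lambda$.
\end{itemize}
Consider the ball $\|f\|_{(\lambda)}\leq\lambda^{-1/4}$. For large $\lambda$,
properties a) and b) show that on this ball
\begin{equation}\label{close}
|\omega_\lambda+Rf-\omega|\leq2C_1s .
\end{equation}
The expression in parentheses in (\ref{T}) equals
$$
m(\omega_\lambda^{m-1}-\omega^{m-1})\wedge Rf
+\sum_{j=2}^m\binom mj\omega_\lambda^{m-j}\wedge(Rf)^j .
$$
By ii), b) and c), the first term is a linear operator of norm at most
$1/8+C/\lambda$. By a), b) and c), the sum has Lipschitz constant at most
$C\lambda^{-1/4}$ on the ball. Hence $\cT_k$ has Lipschitz constant at most
$1/2$ there, once $\lambda$ is large. Moreover,
$$
\|\cT_k0\|_{(\lambda)}=\|\cE_\lambda\|_{(\lambda)}\leq C\lambda^{-1/2}
\leq\tfrac12\lambda^{-1/4}
$$
for large $\lambda$. So $\cT_k$ is a contraction of the ball, uniformly in
$k$. Its fixed point $f(k)$ depends continuously on $k$.

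\smallskip

\emph{Step 3: the choice of $k$.} We have
$\sup|Kf(k)|\leq C\|f(k)\|_p\leq C\lambda^{-3/4}$. For large $\lambda$, the
continuous map $k\mapsto Kf(k)$ therefore sends $B$ to itself. By Brouwer's
theorem there is $k\in B$ with $Kf(k)=k$. We now fix $\lambda$ and this $k$,
and write $f=f(k)$.

\smallskip

\emph{Step 4: smoothness.} The iterates $f_0=0$, $f_{\nu+1}=\cT_kf_\nu$ are
smooth and converge to $f$ in $W^{1,p}$. We show by induction that they are
bounded in every $W^{r,p}$. Let $r\geq2$, and assume that they are bounded in
$W^{r-1,p}$. Then $g_\nu=Rf_\nu$ is bounded in $W^{r-1,p}\subset C^{r-2}$. For
$|I|=r$, differentiating (\ref{T}) gives
$$
\nabla_If_{\nu+1}=\nabla_ISf_\nu
-m\big((\omega_\lambda+g_\nu)^{m-1}-\omega^{m-1}\big)\wedge\nabla_Ig_\nu+Q_I .
$$
Here $Q_I$ is a polynomial, with fixed smooth coefficients, in the derivatives
of $g_\nu$ of order at most $r-1$. The orders in each monomial add up to at
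most $r$, so at most two factors have order $r-1$. Thus
$\|Q_I\|_p\leq C(1+\|g_\nu\|_{C^{r-1}})$. From (\ref{commutator}),
(\ref{close}) and ii) we obtain
$$
\|f_{\nu+1}\|_{r,p}\leq\tfrac14\|f_\nu\|_{r,p}+C\big(1+\|g_\nu\|_{C^{r-1}}\big),
$$
with $C$ independent of $\nu$. The embedding $W^{r,p}\subset C^{r-1}$ is
compact, so $\|g_\nu\|_{C^{r-1}}\leq\mu\|f_\nu\|_{r,p}+C_\mu$ for every
$\mu>0$. Therefore $\|f_{\nu+1}\|_{r,p}\leq\frac12\|f_\nu\|_{r,p}+C'$. This
completes the induction, and $f$ is smooth.

\smallskip

By (\ref{close}) and ii), $\eta=\omega_\lambda+Rf$ is a smooth Hermitian
metric. The equation $f=\cT_kf$ and Lemmas \ref{oscillation} and \ref{linear}
give
\begin{align*}
\eta^m&=\omega_\lambda^m+m\,\omega^{m-1}\wedge Rf+Sf-\cE_\lambda-f\\
&\equiv(c\,\Omega+k+\cE_\lambda)+(f-Sf-Kf)+Sf-\cE_\lambda-f=c\,\Omega .
\end{align*}
The metric $\tilde\omega=c^{-1/m}\eta$ has the required property.
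\end{proof}

\section{Bott-Chern and Aeppli cohomologies with coefficients}\label{cohomology}

Let $(V,D)$ be a flat complex vector bundle on $M$ with a Hermitian metric.
There is a unique decomposition $D=\partial_V+\bar\partial_V+\theta+\theta^*$
in which $\partial_V+\bar\partial_V$ is a unitary connection and $\theta$ is
a $(1,0)$-form with values in $\operatorname{End}V$. As in \cite{simpson}, put
$$
D'=\partial_V+\theta^*,\qquad D''=\bar\partial_V+\theta .
$$
The bundle is \emph{harmonic} if $(D'')^2=0$. Taking adjoints, and using
$D^2=0$, one then gets $(D')^2=0$ and $D'D''=-D''D'$.

\begin{defn}
For a harmonic bundle $V$, let $H^0(M,V)$ be the space of flat sections, and
\begin{align*}
H^1_{BC}(M,V)&=\{a\in\cA^1(V)\,:\,D'a=D''a=0\},\\
H^1_A(M,V)&=\frac{\{a\in\cA^1(V)\,:\,D'D''a=0\}}{D'\cA^0(V)+D''\cA^0(V)} .
\end{align*}
\end{defn}

For the trivial line bundle these groups are
$H^{1,0}_\#(M)\oplus H^{0,1}_\#(M)$, with $\#\in\{BC,A\}$, and their
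dimensions are $2h^{0,1}_\#(M)$.

Let $\{a,b\}$ be the pairing of $V$-valued forms given by the metric and the
wedge product, antilinear in $b$. We modify it by setting
$\la a,b\ra=(-1)^q\{a,b\}$ when $b$ has type $(r,q)$. The connection
$\partial_V+\bar\partial_V$ is unitary, and
$\{\theta a,b\}=(-1)^{\deg a}\{a,\theta^*b\}$, with the same identity after
exchanging $\theta$ and $\theta^*$. It follows that
\begin{equation}\label{leibniz}
\begin{aligned}
\bar\partial\la a,b\ra&=\la D''a,b\ra+(-1)^{\deg a}\la a,D'b\ra,\\
\partial\la a,b\ra&=\la D'a,b\ra-(-1)^{\deg a}\la a,D''b\ra .
\end{aligned}
\end{equation}
For $a\in\cA^1(V)$, the $(1,1)$-component of $i\la a,a\ra$ is
$$
\rho(a)=i\{a^{1,0},a^{1,0}\}-i\{a^{0,1},a^{0,1}\}.
$$
It is semipositive, and vanishes only where $a$ does.

Recall that every conformal class contains a Gauduchon metric $\omega_G$,
that is, one with $\ddbar\omega_G^{n-1}=0$ \cite{gauduchon}. Let $\Lambda$ be
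the contraction with $\omega_G$, and put $\Delta=i\Lambda D'D''$ on
$\cA^0(V)$.

\begin{lemma}\label{laplace}
For every Gauduchon metric and every harmonic bundle on $M$:
\begin{itemize}
\item[1)] $\ker\Delta=H^0(M,V)=\{u:D'u=D''u=0\}$;
\item[2)] the image of $\Delta$ is the $L^2$-orthogonal complement of
$H^0(M,V)$ in $\cA^0(V)$;
\item[3)] $H^1_{BC}(M,V)$ is finite-dimensional and injects into $H^1_A(M,V)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\Delta u=0$, then (\ref{leibniz}) gives
$\Lambda\,i\ddbar|u|^2=\Lambda\rho(D'u)+\Lambda\rho(D''u)\geq0$. By the maximum
principle $|u|$ is constant, so $D'u=D''u=0$ and $Du=0$. Conversely, $Du=0$
implies $D'D''u=D'Du=0$. This proves 1).

The operator $\Delta$ has the principal symbol of a multiple of a Laplacian,
so it is elliptic of index zero. For $e\in H^0(M,V)$ we have
$$
\int_M\la D'D''u,e\ra\wedge\omega_G^{n-1}
=\int_M\ddbar\la u,e\ra\wedge\omega_G^{n-1}=0 .
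$$
Thus the image is orthogonal to $H^0(M,V)$, and 2) follows by comparing
codimensions.

If $a=D'u+D''v$ lies in $H^1_{BC}(M,V)$, then $D'D''u=D'D''v=0$, and $a=0$
by 1). This proves the injectivity in 3). The case $u=v$ shows that
$H^1_{BC}(M,V)$ also injects into the de Rham cohomology of $V$, which is
finite-dimensional.
\end{proof}

\section{A stronger obstruction}\label{obstruction}

The degree map and the choice of a primitive representative below extend
those of \cite[\S4]{cr}. Related integrations by parts for harmonic bundles
occur in the non-abelian Hodge theory of non-K\"ahler manifolds
\cite{pzz,cw}.

\begin{proof}[Proof of Theorem \ref{formula}]
Let $\omega_G$ be a Gauduchon metric conformal to $\omega$. For a
$\ddbar$-closed scalar $1$-form $\alpha$, put
$$
L_0(\alpha)=\Big(\int_M\partial\alpha^{0,1}\wedge\omega_G^{n-1},\
\int_M\bar\partial\alpha^{1,0}\wedge\omega_G^{n-1}\Big)\in\CC^2 .
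$$
This depends only on the Aeppli class of $\alpha$. The two components of
$\alpha$ are separately $\ddbar$-closed, and conjugation exchanges the two
integrals. Hence $L_0$ has rank $0$ or $2$.

By (\ref{leibniz}) and Lemma \ref{laplace}, inner products of flat sections
are constant. Choose a pointwise orthonormal basis $e_1,\dots,e_r$ of
$H^0(M,V)$. The maps $a\mapsto\la a,e_j\ra$ take $D'$ and $D''$ to $\partial$
and $\bar\partial$. So we can define
$$
L:H^1_A(M,V)\to(\operatorname{im}L_0)^r,\qquad
L(a)=\big(L_0\la a,e_j\ra\big)_{j}.
$$
The forms $\sum\alpha_je_j$ with $\ddbar\alpha_j=0$ show that $L$ is onto. We
claim that the sequence
\begin{equation}\label{sequence}
0\to H^1_{BC}(M,V)\to H^1_A(M,V)\xrightarrow{\ L\ }(\operatorname{im}L_0)^r\to0
\end{equation}
is exact. Clearly $L$ vanishes on $H^1_{BC}(M,V)$. It remains to represent
each class in $\ker L$ by an element of $H^1_{BC}(M,V)$.

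If $L(a)=0$, then $\Lambda D'a$ and $\Lambda D''a$ are orthogonal to
$H^0(M,V)$. Replacing $a$ by $a+D'u+D''v$ adds $D'D''v$ to $D'a$ and
$-D'D''u$ to $D''a$. By Lemma \ref{laplace}, we may therefore assume that
$D'a$ and $D''a$ are primitive for $\omega_G$, and hence for $\omega$. For a
primitive $V$-valued $2$-form $b$, the pointwise Hodge-Riemann relations
\cite[Proposition 6.29]{voisin} read
$$
\la b,b\ra\wedge\omega^{n-2}=(n-2)!\,|b|_\omega^2\,\frac{\omega^n}{n!}.
$$
Since $D'D''a=0$, the identities (\ref{leibniz}) give
$$
i\ddbar\big(i\la a,a\ra\big)=\la D'a,D'a\ra+\la D''a,D''a\ra .
$$
Multiplying by $\omega^{n-2}$ and integrating by parts, we find
$$
(n-2)!\,\big(\|D'a\|^2+\|D''a\|^2\big)
=\int_M\rho(a)\wedge i\ddbar\omega^{n-2}\leq0 .
$$
So $D'a=D''a=0$, and (\ref{sequence}) is exact.

For the trivial line bundle, (\ref{sequence}) gives
$2\eps(M)=\operatorname{rank}L_0\in\{0,2\}$. For general $V$ it then gives
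(\ref{eq-formula}).
\end{proof}

\section{Applications}\label{applications}

We first compare Theorem \ref{formula} with (\ref{ineq}) on two classes of
manifolds considered in \cite[\S6]{cr}. We then apply Theorem \ref{roots} to
blow-ups. As before, $m=n-2$.

\subsection{Vaisman manifolds}

Let $\omega$ be a Vaisman metric with Lee form $\alpha+\bar\alpha$, where
$\alpha$ has type $(1,0)$. The Lee form is closed, and
$d\omega=(\alpha+\bar\alpha)\wedge\omega$. After rescaling,
$\omega=\sigma+i\alpha\wedge\bar\alpha$, where
$\sigma=i\bar\partial\alpha=-i\partial\bar\alpha$ is semipositive of rank
$n-1$ (see \cite[\S6.1]{cr}). Hence
$$
i\ddbar\omega^m=m\,(m\,i\alpha\wedge\bar\alpha-\sigma)\wedge\omega^m
=-m\,\sigma^{m+1}\leq0 .
$$
So Theorem \ref{formula} applies, although for $n\geq3$ the manifold has no
astheno-K\"ahler metric \cite{cr}. As $L_0(\bar\alpha)\neq0$, we obtain
$$
h^1_A(M,V)=h^1_{BC}(M,V)+2h^0(M,V)
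$$
for every harmonic bundle. For trivial coefficients this follows from the
computations of Istrati and Otiman \cite{io}.

\subsection{The completely solvable Nakamura manifold}

Let $M$ be a compact quotient by a lattice of $\CC\ltimes\CC^2$, where
$z=x+iy$ acts by $(w_1,w_2)\mapsto(e^xw_1,e^{-x}w_2)$. For suitable lattices
$M$ satisfies the $\ddbar$-lemma \cite{kasuya}, and hence (\ref{ineq}). We
show that it violates (\ref{eq-formula}).

Give $M$ the metric for which $dz$, $a=e^{-x}dw_1$ and $e^xdw_2$ form a
unitary coframe. The trivial Hermitian line bundle $V$ with $D=d+dx$ is
harmonic, with $\theta=\frac12dz$. Since $e^{-x}$ is unbounded, $h^0(M,V)=0$.
We have
$$
D''a=-D'a=\tfrac12(dz-d\bar z)\wedge a .
$$
Thus $D'D''a=0$, and $D''a$ is primitive and non-zero. Suppose that the class
of $a$ came from $H^1_{BC}(M,V)$. Then $D''a=D''D'u$ for some section $u$. So
$\Delta u=0$, and Lemma \ref{laplace} gives $D'u=0$, a contradiction.
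Therefore $h^1_A(M,V)>h^1_{BC}(M,V)$.

\subsection{Blow-ups}

We write $\Phi|_Y$ for the pull-back of a form to a submanifold $Y$.

\begin{lemma}\label{extension}
Let $Y$ be a compact complex submanifold of a complex manifold $U$. Let
$\Phi,\Psi$ be real $(r,r)$-forms on $U$ with $\Phi|_Y\equiv\Psi|_Y$. Then
there is a form $\Psi'\equiv\Psi$ on $U$ such that $\Phi-\Psi'$ vanishes, as a
section of $\Lambda^{r,r}T^*U$, at every point of $Y$.
\end{lemma}

\begin{proof}
Extending to $U$ the form which realizes $\Phi|_Y\equiv\Psi|_Y$, we reduce to
the case $(\Phi-\Psi)|_Y=0$. Let $z_1,\dots,z_c$ be local coordinate equations
of $Y$. At the points of $Y$ we can write
$\Phi-\Psi=2\operatorname{Re}\sum dz_j\wedge v_j$. This is the value there of
$\partial v+\bar\partial\bar v$, where $v=\sum z_jv_j$. These local forms $v$
vanish on $Y$, so they can be patched by a partition of unity.
\end{proof}

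\begin{proof}[Proof of Theorem \ref{blowup}]
The case $n=2$ is trivial, and $n=3$ is the theorem of \cite{ft1}. Let
$n\geq4$, and let $\omega$ be an astheno-K\"ahler metric on $M$. We may assume
that the center $Y$ is connected, of dimension $k$ and codimension $c\geq2$.
Let $\pi:\widetilde M\to M$ be the blow-up, and $E$ the exceptional divisor.

Let $\varrho$ be the squared distance to $Y$, and $U=\{\varrho<a\}$ with $a$
small. The Levi form of the exhaustion $1/(a-\varrho)$ has at least $n-k$
positive eigenvalues everywhere on $U$. By the Andreotti-Grauert theorem
\cite{ag}, $H^{k+1}(U,\mathcal F)=0$ for every coherent sheaf $\mathcal F$.
Applied to the kernel of $\Omega^k_U\to\Omega^k_Y$, this shows that
\begin{equation}\label{onto}
H^{k,k}_{\bar\partial}(U)\to H^{k,k}_{\bar\partial}(Y)\quad\text{is onto.}
\end{equation}

If $k\geq2$, Gauduchon's theorem on $Y$ gives a smooth function $f>0$ on $M$
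such that $(f^{c-1}\omega^{k-1})|_Y$ is $\ddbar$-closed. If $k\leq1$, put
$f=1$. As in the K\"ahler case \cite[\S3.3.3]{voisin}, a small multiple
$\vartheta$ of a suitable curvature form of $\mathcal O(-E)$ has compact
support in $\pi^{-1}(U)$ and makes
$$
\omega_t=\pi^*\omega+t\,(\pi^*f)\,\vartheta
$$
positive for $0<t\leq1$. For $t\leq1/2$ we have
$\omega_t\geq\frac12\pi^*\omega+t\omega_1$. The kernel of $d\pi$ has dimension
at most $c-1$. Hence, relative to $\omega_1$, all eigenvalues of $\omega_t$
are at least $t$, and all but $c-1$ of them have a uniform positive lower
bound. For forms $\Phi$ on $M$ and $\Xi$ on $\widetilde M$, it follows that
\begin{equation}\label{norms}
|\pi^*\Phi|_{\omega_t}\leq C\,|\Phi|_\omega\circ\pi,\qquad
t|\vartheta|_{\omega_t}\leq C,\qquad
t^{c-1}|\Xi|_{\omega_t}\leq C|\Xi|_{\omega_1}.
\end{equation}

Write $\omega_t^m=\pi^*\omega^m+\sum_{j=1}^m\binom mjt^j\,\Xi_j$, where
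$\Xi_j=\pi^*(f^j\omega^{m-j})\wedge\vartheta^j$. We shall find real
$\ddbar$-closed forms $\Xi_j'$ such that
\begin{equation}\label{small}
t^j\,|\Xi_j-\Xi_j'|_{\omega_t}\to0\quad\text{uniformly as }t\to0 .
\end{equation}
Theorem \ref{roots}, applied to $\omega_t$ and
$\pi^*\omega^m+\sum\binom mjt^j\,\Xi_j'$ for small $t$, then finishes the
proof.

For $j\geq c$ take $\Xi'_j=0$, and use the last bound in (\ref{norms}). For
the other values of $j$, note that (\ref{small}) is automatic on compact
subsets of $\widetilde M\setminus E$. It is therefore enough to bound its left
side by a continuous function, independent of $t$, which vanishes on $E$.

Let $j\leq c-2$, and put $\Phi=f^j\omega^{m-j}$. Then $m-j\geq k$. There is a
real $\ddbar$-closed form $\Psi$ on $U$ with $\Psi|_Y\equiv\Phi|_Y$. If
$m-j>k$, take $\Psi=0$. If $m-j=k$, take the real part of a form provided by
(\ref{onto}). By Lemma \ref{extension} we may assume that $\Phi-\Psi$ vanishes
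at the points of $Y$. Put $\Xi_j'=\pi^*\Psi\wedge\vartheta^j$, extended by
zero. The first two bounds in (\ref{norms}) give
$t^j|\Xi_j-\Xi_j'|_{\omega_t}\leq C|\Phi-\Psi|_\omega\circ\pi$, as needed.

Finally let $j=c-1$, which occurs only if $k\geq1$. By the choice of $f$, the
form $\Xi_j|_E$ is $\ddbar$-closed. Stelzig \cite{stelzig} proved that
push-forward and restriction induce an isomorphism
$$
H_A(\widetilde M)\simeq H_A(M)\oplus H_A\big(\cA(E)/\pi^*\cA(Y)\big),
$$
where $\cA$ denotes the double complex of smooth forms. Taking real parts, we
find a real $\ddbar$-closed form $\Xi_j'$ on $\widetilde M$ and a real
$(m,m)$-form $\nu$ on $Y$ with $(\Xi_j-\Xi_j')|_E\equiv\pi^*\nu$. If $k<m$,
then $\nu=0$. If $k=m$, then $\nu$ has top degree, so
$\nu\equiv b\,\omega^m|_Y$ for a constant $b$, and we add $b\,\pi^*\omega^m$
to $\Xi_j'$. In both cases $\Xi_j|_E\equiv\Xi_j'|_E$. By Lemma \ref{extension}
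we may assume that $\Xi_j-\Xi_j'$ vanishes at the points of $E$. The last
bound in (\ref{norms}) now gives (\ref{small}).
\end{proof}

\section{Saturating the lower bound in (\ref{ineq})}\label{saturating}

Our manifolds are analogues of Hironaka's threefold \cite{hironaka}, with one
of its two curves replaced by a submanifold of codimension two. Throughout
this section $n\geq4$ and $m=n-2$.

\subsection{The manifolds}

Let $X$ be a projective $n$-fold, and $W$ its blow-up at a point. In the
exceptional divisor $\PP^{n-1}$, choose a smooth quadric hypersurface $\Sigma$
and a line $\Gamma$ which meets it transversally, at two points $p_-$ and
$p_+$. Let $Z$ be the blow-up of $W$ along the reduced subvariety
$\Sigma\cup\Gamma$. It is projective, and smooth away from the fibers over
$p_\pm$.

Near either point, choose coordinates $(x,y,z)\in\CC\times\CC\times\CC^m$ in
which $\Sigma=\{x=y=0\}$ and $\Gamma=\{x=0,\,z=0\}$. The ideal of
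$\Sigma\cup\Gamma$ is $(x,yz_1,\dots,yz_m)$. So $Z$ is locally the closure of
the graph of
$$
[v_0:\dots:v_m]=[x:yz_1:\dots:yz_m].
$$
For $j\geq1$, the chart $v_j\neq0$ is smooth, with coordinates $y$, $z_j$ and
the ratios $v_l/v_j$, $l\neq j$. On the chart $v_0\neq0$ put
$u=(v_1,\dots,v_m)/v_0$. This chart is a neighborhood of the origin in the cone
$$
Q=\left\{A=\begin{pmatrix}x&z\\y&u\end{pmatrix}\in\CC^{2\times(m+1)}\,:\,
\operatorname{rank}A\leq1\right\},
$$
whose only singular point is $A=0$. Thus $Z$ has exactly two singular points.

The cone has two standard small resolutions, $Q_-\subset Q\times\PP^1$ and
$Q_+\subset Q\times\PP^m$. They are the closures of the graphs of the maps
which send $A$ to its column space and to its row space. Their exceptional
sets are $\PP^1$ and $\PP^m$. Let $M$ be obtained from $Z$ by using $Q_-$ over
$p_-$ and $Q_+$ over $p_+$. It is a compact complex manifold, and $M\to X$ is
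a modification.

\begin{lemma}\label{nonkahler}
The manifold $M$ admits no K\"ahler metric.
\end{lemma}

\begin{proof}
The fibers of $M\to W$ over $\Sigma\setminus\{p_\pm\}$ are projective lines,
and those over $\Gamma\setminus\{p_\pm\}$ are copies of $\PP^m$. Both bases are
connected. So the lines in these fibers define two classes
$a_\Sigma,a_\Gamma\in H_2(M,\RR)$. Let $\ell_\pm$ be a line in the exceptional
set of $Q_\pm$.

In the coordinates above, let $e=(1,0,\dots,0)\in\CC^m$, and let $\ell$ be the
line $v_2=\dots=v_m=0$. For small $t\neq0$, the curves
$\{(0,0,te)\}\times\ell$ and $\{(0,t,0)\}\times\ell$ represent $a_\Sigma$ and
$a_\Gamma$. In $Q$ they are parametrized by $w\in\CC$ as
$$
\begin{pmatrix}0&te\\0&we\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}0&0\\t&we\end{pmatrix}.
$$
On the first curve the column space is $[t:w]$ and the row space is constant.
On the second the column space is constant and the row space is $[t:we]$.

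Let $t\to0$. Over $p_-$, the second curve tends to the strict transform of
$\{p_-\}\times\ell$, while the first tends to the sum of this strict transform
and $\ell_-$. Hence $a_\Sigma=a_\Gamma+[\ell_-]$. Over $p_+$ the roles are
exchanged, and $a_\Gamma=a_\Sigma+[\ell_+]$. So the effective cycle
$\ell_-+\ell_+$ is homologous to zero, which is impossible on a K\"ahler
manifold.
\end{proof}

\subsection{The metrics}

We glue powers of local K\"ahler forms, as Fu, Li and Yau do for balanced
metrics \cite{fly}. Theorem \ref{roots} takes the place of the extraction of
an $(n-1)$-st root.

\begin{proof}[Proof of Theorem \ref{moishezon}]
Embed $Z$ in a projective space, and let $\omega_Z$ be the pull-back to $M$ of
the Fubini-Study form. It is closed and semipositive, and it is positive
outside the two exceptional sets. Let $U_\pm\subset M$ be the preimages of
small disjoint neighborhoods of the singular points, so that
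$\omega_Z=i\ddbar\varphi$ on $U_\pm$. Denote by $U_\pm^*$ the complement of the
exceptional set in $U_\pm$.

Let $h_-$ and $h_+$ be the pull-backs of the Fubini-Study forms of $\PP^1$ and
$\PP^m$ to $Q_-$ and $Q_+$. The form $h_\pm$ is smooth, closed and
semipositive on $U_\pm$. For every $t>0$, the form $\omega_Z+th_\pm$ is
positive there, being the pull-back of a K\"ahler form by an embedding in a
product of projective spaces. On $Q\setminus\{0\}$ both $h_-$ and $h_+$ are
defined. Writing $A$ locally as the product of a column and a row, we see that
$$
h_-+h_+=i\ddbar\log|A|^2 .
$$

We claim that $\omega_Z^{m-j}\wedge h_\pm^j=i\ddbar\Theta_j^\pm$ on $U_\pm^*$
for $1\leq j\leq m$, with $\Theta_j^\pm$ smooth and real. For $j<m$, take
$\Theta_j^\pm=\varphi\,\omega_Z^{m-j-1}\wedge h_\pm^j$. For $j=m$, we use that
$h_-^2=0$ and $m\geq2$. This gives $h_-^m=0$ and
$$
h_+^m=(h_++h_-)\wedge(h_+^{m-1}-h_-\wedge h_+^{m-2})
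=i\ddbar\Big(\log|A|^2\,(h_+^{m-1}-h_-\wedge h_+^{m-2})\Big),
$$
which proves the claim.

Choose $\chi_\pm\in C_c^\infty(U_\pm)$ with $0\leq\chi_\pm\leq1$ and
$\chi_\pm=1$ near the exceptional set. For $t>0$, put
\begin{align*}
\omega_t&=\omega_Z+t(\chi_-h_-+\chi_+h_+),\\
\Omega_t&=\omega_Z^m+\sum_{j=1}^m\binom mjt^j\,
i\ddbar\big(\chi_-\Theta_j^-+\chi_+\Theta_j^+\big).
\end{align*}
Then $\omega_t$ is a Hermitian metric on $M$. The form $\Omega_t$ is at first
defined only outside the exceptional sets, but it equals $\omega_t^m$ on a
fixed punctured neighborhood of them. It therefore extends to a smooth
$\ddbar$-closed form on $M$. The difference $\Omega_t-\omega_t^m$ is $O(t)$,
and is supported in a fixed compact set on which $\omega_Z>0$. Hence
$$
\sup_M|\Omega_t-\omega_t^m|_{\omega_t}\leq Ct .
$$
For small $t$, Theorem \ref{roots} provides an astheno-K\"ahler metric on $M$.

By Lemma \ref{nonkahler}, $M$ is not K\"ahler. It is bimeromorphic to $X$, so
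it satisfies the $\ddbar$-lemma \cite[Corollary 5.23]{dgms}. Holomorphic
$1$-forms are bimeromorphically invariant, and therefore
\begin{equation}\label{irregularity}
h^{0,1}_A(M)=h^{0,1}_{BC}(M)=h^{1,0}_{\bar\partial}(M)=h^{1,0}_{\bar\partial}(X).
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pairs}]
The condition is necessary by (\ref{ineq}). Let $C_a$ be a compact Riemann
surface of genus $a$. By (\ref{irregularity}), the pair $(a,a)$ is obtained
from Theorem \ref{moishezon} with $X=C_a\times\PP^{n-1}$. By
\cite[\S5.3]{cr}, the product of a compact non-K\"ahler surface and a compact
K\"ahler manifold is astheno-K\"ahler, it has $\eps=1$, and its number
$h^{0,1}_{BC}$ is the sum of those of the factors. The product of a Hopf
surface with $C_a\times\PP^{n-3}$ thus realizes $(a,a+1)$.
\end{proof}

\begin{rmk}
For $n=3$ the same construction gives a threefold of Hironaka's type, which is
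not astheno-K\"ahler. The argument fails at the term $j=m=1$, since $h_-$ does
not vanish. In that dimension the null-homologous curve $\ell_-+\ell_+$ has
codimension two and pairs with $\omega^{n-2}$. In higher dimension it does not.
\end{rmk}

\end{document}
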